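# Reflexivity of Hilbert C\*-modules over arbitrary C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Manuilov and Troitsky characterized the commutative unital C\*-algebras over which all countably generated Hilbert modules are reflexive, and conjectured a noncommutative extension. We prove such a criterion for every C\*-algebra. We also characterize the C\*-algebras over which all Hilbert modules, with no countability assumption, are reflexive. In particular, every Hilbert module over a separable C\*-algebra is reflexive.

## 1. Introduction

Throughout, $A$ is a C\*-algebra, not necessarily unital, and Hilbert modules are right modules. A Hilbert $A$-module $M$ is *reflexive* if it coincides with its second $A$-dual $M''$. The algebra $A$ is *C\*-reflexive* if all countably generated Hilbert $A$-modules are reflexive.

### Previous results

Paschke [P2] proved that $M''$ is a Hilbert module, and described it for ideals of commutative algebras. Infinite-dimensional von Neumann algebras are not C\*-reflexive [P1]. Trofimov [T1] proved that the unitized compact operators are C\*-reflexive. So is $C(X)$ for compact metric $X$, by work of Mishchenko and Trofimov [Mi, T2], corrected in [FMT2].

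The strongest general result is due to Frank, Manuilov and Troitsky [FMT1, Theorems 5.5 and 5.6]. For compact Hausdorff $X$, the algebra $C(X)$ fails to be C\*-reflexive exactly when it has orthogonal nonzero ideals $I_k$ such that $\bigoplus I_k\subset C(X)$ extends to an inclusion of $\prod I_k$ as an ideal. They conjectured the same criterion for noncommutative algebras.

Duals and second duals have since been studied in [L, Ma, MT]. To my knowledge, no noncommutative criterion was known, and C\*-reflexivity was not known for general separable algebras.

### New results

A sequence $(R_k)_{k\ge1}$ of nonzero closed right ideals of $A$ is *orthogonal* if $R_k^*R_l=0$ for $k\ne l$. Its *module product* $\Pi$ is the Banach right $A$-module of sequences $x=(x_k)$, $x_k\in R_k$, with
$$
\|x\|:=\sup_n\|x_1+\dots+x_n\|=\sup_n\Big\|\sum_{k\le n}x_k^*x_k\Big\|^{1/2}<\infty .
$$
Let $\Pi_0$ be the submodule of finitely supported sequences. We call an orthogonal sequence **summable** if the inclusion $\Pi_0\to A$, $x\mapsto\sum x_k$, extends to a bounded module map $\sigma:\Pi\to A$. We show below that $\sigma$ is then unique and isometric.

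**Theorem A.** *For every C\*-algebra $A$, the following are equivalent.*

1. *$A$ is not C\*-reflexive.*
2. *The standard module $\ell_2(A)$ is not reflexive.*
3. *$A$ has a summable sequence of right ideals.*
4. *For some positive $h\in A$, the module $\overline{hA}$ is not reflexive.*

For two-sided ideals, $\Pi$ is the usual C\*-product, and for $A=C(X)$ condition (3) is the condition of [FMT1] (Remark 2). Thus Theorem A proves the conjecture when it is formulated with right ideals and module products. The formulations using ordinary products of two-sided ideals, or of hereditary subalgebras, are both false (Remark 6).

Next we remove countable generation. For a pure state $\varphi$, put $R_\varphi=\{a\in A:\varphi(aa^*)=0\}$. Call $\varphi$ **removable** if every bounded module map $R_\varphi\to A$ extends uniquely to a bounded module map $A\to A$.

**Theorem B.** *For every C\*-algebra $A$, the following are equivalent.*

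1. *Some Hilbert $A$-module is not reflexive.*
2. *For some pure state $\varphi$, the module $R_\varphi$ is not reflexive.*
3. *$A$ has a removable pure state.*

**Theorem C.** *Every Hilbert module over a separable C\*-algebra is reflexive.*

Theorem C goes beyond the results above even for $C[0,1]$, since the module need not be countably generated. Theorem A also settles many nonseparable cases.

**Theorem D.** *The algebra $A$ is C\*-reflexive in each of the following cases.*

- **(a)** *$A$ contains no linear isometric copy of $\ell^\infty$.*
- **(b)** *$A$ is prime, has a nonzero separable closed ideal, and is not isomorphic to $B(\ell_2)$.*
- **(c)** *$A$ is prime and exact.*
- **(d)** *$A$ is the corona of a $\sigma$-unital C\*-algebra, or an ultraproduct along a nonprincipal ultrafilter on $\mathbb N$.*

For example, (b) extends [T1] to every C\*-algebra with $K(\ell_2)\subset A\subsetneq B(\ell_2)$, and (d) covers the Calkin algebra.

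## 2. Preliminaries

Let $M'$ be the left Banach module of bounded right module maps $M\to A$. Let $M''$ be the right Banach module of bounded left module maps $M'\to A$. We identify $x\in M$ with the element $f\mapsto f(x)$ of $M''$. These conventions differ from those of [P2] only by taking adjoints.

A bounded module map $T:M\to N$ extends to $T'':M''\to N''$ by $(T''F)(g)=F(g\circ T)$. For $x\in M$ and $F\in M''$, define elements of $M'$ by
$$
x^\flat=\langle x,\cdot\rangle,\qquad F^\flat(x)=F(x^\flat)^* .
$$

We use the following known results.

**(P)** [P2, Theorem 2.4]. The formula $\langle F,G\rangle=G(F^\flat)$ extends the inner product of $M$ and makes $M''$, with its operator norm, a Hilbert $A$-module. Moreover, $\|F^\flat\|=\|F\|$.

**(K)** [K]. If $M$ is countably generated, then $M\oplus\ell_2(A)\cong\ell_2(A)$.

**(S)** [Mu, Chapter 5].

- For a pure state $\varphi$, the right ideal $R_\varphi$ is maximal, and there is $u\in A$ with $ua-a\in R_\varphi$ for all $a$.
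- Every proper closed right ideal is the intersection of the ideals $R_\varphi$ containing it.
- If $\pi$ is irreducible on $\mathcal H$ and $B$ is a hereditary subalgebra with $\pi(B)\neq0$, then $B$ acts irreducibly on $\overline{\pi(B)\mathcal H}$.

We also use Kadison's transitivity theorem.

## 3. Summable sequences

The functional in the next proof adapts the one in [FMT1, Lemma 5.4].

**Proposition 1.** *Let $(R_k)$ be summable, with extension $\sigma:\Pi\to A$.*

- **(i)** *The map $\sigma$ is unique and isometric, and $c^*\sigma(x)=c^*x_k$ for $c\in R_k$ and $x\in\Pi$.*
- **(ii)** *The map $\sigma$ restricts to an injective $*$-homomorphism on the C\*-product $\prod_k(R_k\cap R_k^*)$.*
- **(iii)** *For some positive $h\in A$, the module $\overline{hA}$ is not reflexive.*

*Proof.* Let $r_k\in R_k$ be arbitrary positive contractions. They are pairwise orthogonal. Put
$$
E=\overline{\textstyle\sum_k r_kA}=\overline{hA},\qquad h=\sum_k2^{-k}r_k .
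$$
For $x\in\Pi$, write $rx=(r_kx_k)_k\in\Pi$.

If $f\in E'$, then $f(r_k)^*=r_k^{1/2}f(r_k^{1/2})^*\in R_k$, and
$$
\Big\|\sum_{k\le n}f(r_k)^*\Big\|=\|f(r_1+\dots+r_n)\|\le\|f\| .
$$
So $w(f):=(f(r_k)^*)_k$ lies in $\Pi$. The map $w$ is a conjugate-linear contraction with $w(af)=w(f)a^*$. Every bounded module map $D:\Pi\to A$ therefore defines an element $F_D\in E''$ by
$$
F_D(f)=D(w(f))^* .
$$

Each $x\in\Pi$ defines $x^\flat\in E'$, of norm at most $\|x\|$, by
$$
x^\flat(y)=(x_1+\dots+x_n)^*y\qquad(y\in r_1A+\dots+r_nA).
$$
Since $w(x^\flat)=rx$, we have
$$
F_D(x^\flat)=D(rx)^* . \tag{1}
$$
In particular, for a finite sum $y=\sum y_k$ with $y_k\in r_kA$,
$$
F_D^\flat(y)=D\big((r_ky_k)_k\big). \tag{2}
$$

Given $x\in\Pi$ and $\varepsilon>0$, we can choose $r_k$ to be a function of $x_kx_k^*$ with $\|r_kx_k-x_k\|\le2^{-k}\varepsilon$. For this choice,
$$
\|rx-x\|\le\varepsilon . \tag{3}
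$$

(i) Suppose $D$ vanishes on $\Pi_0$. By (2) and (P), $F_D=0$ for every choice of $(r_k)$. By (1) and (3), $D=0$. This proves uniqueness of $\sigma$. Applied to $D(x)=c^*\sigma(x)-c^*x_k$, it also proves the stated identity.

By (2), $F_\sigma^\flat$ acts on $r_1A+\dots+r_nA$ as left multiplication by the contraction $r_1+\dots+r_n$. Hence $\|F_\sigma\|\le1$ by (P), and (1) gives $\|\sigma(rx)\|\le\|x\|$. On the other hand,
$$
(r_1+\dots+r_n)\sigma(x)=\sum_{k\le n}r_kx_k,
$$
so $\|rx\|\le\|\sigma(x)\|$. By (3), $\sigma$ is isometric.

(ii) A bounded sequence $b$ with $b_k\in R_k\cap R_k^*$ belongs to $\Pi$ and has norm $\sup_k\|b_k\|$, because the $b_k^*b_k$ are orthogonal. The module property and (i) give
$$
\sigma(b)\sigma(x)=\sigma\big((b_k\sigma(x))_k\big)=\sigma\big((b_kx_k)_k\big).
$$
So $\sigma$ is an isometric homomorphism on the C\*-product. A contractive homomorphism between C\*-algebras preserves adjoints [BL, A.5.8].

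(iii) Choose all $r_k$ of norm one. Then $F_\sigma^\flat(r_k)=r_k^2$ has norm one for every $k$. For $z\in E$, however, $z^\flat(r_k)=z^*r_k\to0$. Hence $F_\sigma\in E''\setminus E$. ∎

**Remark 2.** Suppose the $R_k$ are two-sided. Then $\Pi=\prod R_k$, and $\sigma$ is a $*$-isomorphism onto a self-adjoint right ideal, hence onto an ideal.

Conversely, let $\iota$ be a $*$-isomorphism of $\prod R_k$ onto an ideal of $A$, extending the inclusion of $\bigoplus R_k$. Given $x\in\prod R_k$ and $a\in A$, write $\iota(x)a=\iota(y)$. Multiplying on the left by elements of $R_k$ gives $y_k=x_ka$. So $\iota$ is a module map.

Thus, for $C(X)$, summability is exactly the condition of [FMT1].

## 4. Proof of Theorem A

Second duals respect finite direct sums, so a direct summand of a reflexive module is reflexive. Hence (K) gives (1)⇒(2). Proposition 1 gives (3)⇒(4), and (4)⇒(1) is trivial.

It remains to prove (2)⇒(3). As in [FMT1, Theorem 4.1], we select blocks that almost attain the norm of a tail. In the noncommutative case, the top spectral parts of these blocks are only approximately orthogonal. We obtain exact orthogonality by correcting the whole remaining tail at each step.

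**Step 1: coordinates.** Put $H=\ell_2(A)$, and let $\pi_i\in H'$ be the coordinate maps. For $F\in H''$, put $F_i=F(\pi_i)\in A$. If $x\in H$, then $x^\flat=\sum x_i^*\pi_i$ in norm, so $F(x^\flat)=\sum x_i^*F_i$. By (P),
$$
\|F\|^2=\sup_n\Big\|\sum_{i\le n}F_i^*F_i\Big\| . \tag{4}
$$
We may therefore regard elements of $H''$ as sequences. Let $F_{>n}$ be $F$ with its first $n$ coordinates replaced by zero. It differs from $F$ by an element of $H$. Hence $F_{>n}\in H''$ and $\|F_{>n}\|\ge\operatorname{dist}(F,H)$.

**Step 2: correcting the tails.** Assume $H''\ne H$. Choose $G^1\in H''$ with $\operatorname{dist}(G^1,H)=3$, and put $m_0=0$.

Suppose that $m_{k-1}$ and $G^k\in H''$ have been chosen, with $\|G^k-G^1\|\le1-2^{1-k}$. Then
$$
\rho_k:=\|G^k_{>m_{k-1}}\|^2\ge4 .
$$
By (4), there is $m_k>m_{k-1}$ such that, with $I_k=\{m_{k-1}+1,\dots,m_k\}$,
$$
b_k:=\sum_{i\in I_k}(G^k_i)^*G^k_i\quad\text{satisfies}\quad \rho_k-4^{-k}<\|b_k\|\le\rho_k .
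$$
Choose continuous functions $\alpha_k,\beta_k,\gamma_k:[0,\infty)\to[0,1]$ that vanish on $[0,\rho_k-4^{-k}]$ and satisfy
$$
\beta_k\alpha_k=\alpha_k,\qquad \alpha_k\gamma_k=\gamma_k,\qquad\gamma_k(\|b_k\|)=1 .
$$
Put $a_k=\alpha_k(b_k)$ and $e_k=\beta_k(b_k)$, and define
$$
G^{k+1}=G^k-G^k_{>m_k}e_k\in H'' .
$$
For every $n>m_k$, the definition of $\rho_k$ gives, in the unitization of $A$,
$$
\sum_{m_k<i\le n}(G^k_i)^*G^k_i\le\rho_k1-b_k .
$$
Therefore
$$
\|G^{k+1}-G^k\|^2\le\|e_k(\rho_k1-b_k)e_k\|\le4^{-k}.
$$
So the induction continues, and $G^k$ converges in norm to some $G\in H''$. From step $k$ onwards, no coordinate $i\le m_k$ is changed. Hence
$$
\sum_{i\in I_k}G_i^*G_i=b_k . \tag{5}
$$

**Step 3: the $a_k$ are orthogonal.** Fix $k$. We claim that
$$
G^l_{>m_k}a_k=0\qquad\text{for all }l>k .
$$
For $l=k+1$, the left side is $G^k_{>m_k}(1-e_k)a_k=0$. Suppose the claim holds for $l$. All indices in $I_l$ exceed $m_k$, so $b_la_k=0$, and hence $e_la_k=0$. Thus $G^{l+1}a_k=G^la_k$, which proves the claim for $l+1$.

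In particular $b_la_k=0$, and so $a_la_k=0$, for all $l>k$.

**Step 4: the sequence $(a_k)$ lies in $H''$.** Let $d_k$ be obtained by applying the function $\alpha_k(t)/t$ to $b_k$. Since $\alpha_k$ vanishes on $[0,1]$, we have $d_k\in A$, $d_kb_k=a_k$ and $\|d_kb_kd_k\|\le1$. For $x\in H$, define
$$
(Tx)_k=\sum_{i\in I_k}d_kG_i^*x_i .
$$
By (5) and the Cauchy–Schwarz inequality,
$$
(Tx)_k^*(Tx)_k\le\sum_{i\in I_k}x_i^*x_i .
$$
So $T$ is a contractive module map $H\to H$. The element $W=T''G\in H''$ has coordinates
$$
W_k=G(\pi_k\circ T)=\sum_{i\in I_k}d_kG_i^*G_i=a_k .
$$

**Step 5: the right ideals.** Put $R_k=\{y\in A:a_ky=y\}$. These closed right ideals are orthogonal by Step 3. They are nonzero because $\gamma_k(b_k)\in R_k$.

For $x\in\Pi$, the formula $f_x(y)=\sum_kx_k^*y_k$ defines $f_x\in H'$ with $\|f_x\|\le\|x\|$. The map $x\mapsto f_x$ is conjugate-linear, and $f_{xa}=a^*f_x$. Hence
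$$
\sigma(x)=W(f_x)^*
$$
is a bounded module map $\Pi\to A$. For $x\in\Pi_0$, we get $\sigma(x)=\sum a_kx_k=\sum x_k$. So $(R_k)$ is summable. ∎

## 5. Arbitrary modules

We need a form of the separation theorem for submodules; see Pierrot [Pi] and Kaad–Lesch [KL]. We include a proof because the separating vector must lie in the module itself.

**Lemma 3.** *Let $M$ be a proper closed submodule of a Hilbert $A$-module $N$. There are $F\in N$ and a pure state $\varphi$ of $A$ such that $\varphi(\langle F,x\rangle)=0$ for all $x\in M$, while $\varphi(\langle F,F\rangle)>0$.*

*Proof.* Let $L=K(N\oplus A)$ be the linking algebra. Let $p$ and $q$ be the multiplier projections onto $N$ and $A$. Then $A=qLq$, $N=pLq$, and $\langle x,y\rangle=x^*y$ for $x,y\in N$. The elements of $L$ with range in $M$ form a closed right ideal $J$, and $J\cap N=M$.

Choose $z\in N\setminus M$. By (S), there are an irreducible representation $\pi$ of $L$ on $\mathcal H$ and a vector $\xi$ with
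$$
\pi(J)^*\xi=0,\qquad\eta:=\pi(z)^*\xi\ne0 .
$$
Rescale so that $\|\eta\|=1$. Since $\eta\in\overline{\pi(A)\mathcal H}$ and $A$ is hereditary in $L$, the state $\varphi(a)=(\eta,\pi(a)\eta)$ of $A$ is pure.

Kadison's transitivity theorem gives $S\in L$ with $\pi(S)\eta=\xi$. Put $F=pSq\in N$. For $x\in N$,
$$
\varphi(\langle F,x\rangle)=(\pi(S)\eta,\pi(x)\eta)=(\pi(x)^*\xi,\eta).
$$
This is zero for $x\in M$ and equals one for $x=z$. By the Cauchy–Schwarz inequality, $\varphi(\langle F,F\rangle)>0$. ∎

### Proof of Theorem B

For the pure state under discussion, write $R=R_\varphi$, and let $i\in R'$ be the inclusion $R\to A$.

**(1)⇒(2).** Suppose $M\ne M''$. By (P), we may apply Lemma 3 with $N=M''$, obtaining $F$ and $\varphi$. The functional $f=F^\flat=\langle F,\cdot\rangle|_M$ satisfies $\varphi\circ f=0$. Hence
$$
\varphi\big(f(x)f(x)^*\big)=\varphi\big(f(xf(x)^*)\big)=0\qquad(x\in M),
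$$
so $f$ maps $M$ into $R$.

Define $G\in R''$ by $G(g)=F(g\circ f)$. Then $G(i)=F(f)=\langle F,F\rangle$. If $G$ were an element $r\in R$, we would have $\varphi(\langle F,F\rangle)=\varphi(r)=0$. This is false, so $R$ is not reflexive.

**(2)⇒(3).** Define a module map $\theta:R''\to A$ by $\theta(G)=G(i)$. It is the identity on $R$. Since $r^\flat=r^*i$ for $r\in R$, we have
$$
G^\flat(r)=\theta(G)^*r . \tag{6}
$$
Thus $\|G\|=\|G^\flat\|\le\|\theta(G)\|\le\|G\|$, and $\theta$ is isometric. Its range is a right ideal strictly containing $R$, so it is $A$. Every $f\in R'$ is therefore extended by the bounded module map $a\mapsto(\theta^{-1}a)(f)$.

For uniqueness, suppose $g\in A'$ vanishes on $R$. With $u$ as in (S), we have $g(a)=g(ua)=g(u)a$ for all $a$. Write $g(u)^*=\theta(G)$. By (6), $G^\flat=0$. Hence $G=0$ and $g=0$.

**(3)⇒(1).** Restriction $A'\to R'$ is a bounded bijective left module map. Its inverse $f\mapsto\bar f$ is therefore bounded. Fix $a\in A\setminus R$, and define $G\in R''$ by $G(f)=\bar f(a)$. Then $G(i)=a\notin R$, so $G\notin R$. ∎

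### Proof of Theorems D(a) and C

Suppose $A$ is not C\*-reflexive. Take a summable sequence $(R_k)$ and positive elements $r_k\in R_k$ of norm one. By Proposition 1, $\lambda\mapsto\sigma((\lambda_kr_k)_k)$ embeds $\ell^\infty$ isometrically in $A$. This proves D(a).

Now let $A$ be separable. It is C\*-reflexive by D(a). Each $R_\varphi$ is countably generated and hence reflexive. By Theorem B, every Hilbert $A$-module is reflexive. ∎

**Corollary 4.** *Let $X$ be locally compact Hausdorff. All Hilbert $C_0(X)$-modules are reflexive if and only if, for every non-isolated $t\in X$, some bounded continuous function on $X\setminus\{t\}$ has no continuous extension to $X$. This holds whenever $X$ is first countable.*

*Proof.* For evaluation at $t$, we have $R=C_0(X\setminus\{t\})$. A bounded module map $R\to C_0(X)$ takes values in $R$, since products are dense in $R$. It is therefore a multiplier of $R$. So $A'\to R'$ is the restriction map $C_b(X)\to C_b(X\setminus\{t\})$. This map is injective exactly when $t$ is not isolated, and Theorem B gives the criterion.

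Let $t$ be non-isolated with a countable neighbourhood base. Choose a continuous $g:X\to[0,1]$ with zero set $\{t\}$, and points $t_n\to t$ with $g(t_n)$ strictly decreasing. Choose $\psi\in C_b(0,1]$ with $\psi(g(t_n))=(-1)^n$. Then $\psi\circ g$ does not extend. ∎

Separability in Theorem C cannot be weakened to density $\aleph_1$. Continuous functions on $[0,\omega_1)$ are eventually constant, so $C[0,\omega_1]$ has a nonreflexive module. This algebra is nevertheless C\*-reflexive by [FMT1, Theorem 4.1], because $[0,\omega_1]$ contains no copy of $\beta\mathbb N$.

## 6. Nonseparable algebras

### Proof of Theorem D(b)–(d)

By Theorem A, it suffices to derive a contradiction from a summable sequence $(R_k)$. Fix positive $r_k\in R_k$ of norm one.

**(b)** Let $J$ be a nonzero separable closed ideal. Functional calculus gives positive $c,e\in J$ with $ce=c\ne0$.

Suppose first that $\overline{cAc}$ is infinite-dimensional. It then contains orthogonal nonzero positive elements $c_k$, and $c_ke=c_k$. By primeness, there are elements $x_k\in R_k\cap Ac_k$ of norm one. The $x_k^*x_k$ are orthogonal. So for $\lambda\in\ell^\infty$, the sequence $\lambda x=(\lambda_kx_k)$ lies in $\Pi$ and has norm $\|\lambda\|_\infty$. Moreover,
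$$
\sigma(\lambda x)=\sigma(\lambda xe)=\sigma(\lambda x)e\in J .
$$
This embeds $\ell^\infty$ isometrically in $J$, which is impossible.

Hence $\overline{cAc}$ is finite-dimensional, and there is a nonzero projection $q\in J$ with $qAq=\mathbb Cq$. Then $\mathcal H=Aq$ is a separable Hilbert space. Left multiplication represents $A$ faithfully on $\mathcal H$, by primeness, and the image contains all rank-one operators. So we may assume $K(\mathcal H)\subset A\subset B(\mathcal H)$.

Each $R_k$ now contains a rank-one projection $p_k$. Let $p=\sum p_k$, a strongly convergent sum. For $T\in B(\mathcal H)$, the sequence $x=(p_kT)$ lies in $\Pi$. For compact $C$, the sequence $xC$ is the norm limit of its truncations, so
$$
\sigma(x)C=\sigma(xC)=pTC .
$$
Thus $pT=\sigma(x)\in A$. Choose an isometry $V$ with $VV^*=p$. Then $V$ and $VT$ belong to $A$, and so does $T=V^*(VT)$. Hence $A\cong B(\ell_2)$, a contradiction.

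**(c)** Split $\mathbb N$ into consecutive intervals $J_n$ of length $n$, and put $S_n=\sum_{k\in J_n}R_k$. These are orthogonal closed right ideals with the same module product as $(R_k)$, so they are summable. By Proposition 1, $A$ contains a copy of $\prod_nC_n$, where $C_n=S_n\cap S_n^*$ is hereditary.

By primeness, the product of the ideals generated by the $r_k$, $k\in J_n$, is nonzero. So some irreducible representation of $A$ is nonzero on each of these $n$ orthogonal elements. By (S), $C_n$ has an irreducible representation of dimension at least $n$.

Fix an $n$-dimensional subspace of that representation. By Kadison's transitivity theorem, the C\*-subalgebra of elements of $C_n$ reduced by this subspace maps onto $M_n(\mathbb C)$. Consequently $\prod_nM_n(\mathbb C)$ is a quotient of a C\*-subalgebra of $A$. This product is not exact, whereas exactness passes to subalgebras and quotients (results of Wassermann and Kirchberg; see [BO]). This is a contradiction.

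**(d)** These algebras are countably degree-1 saturated, by Farah and Hart [FH]. We need only the following consequence.

> **(Sat)** Consider countably many conditions $\|P_n(y)\|=t_n$, where each $P_n(y)$ is a constant plus a finite sum of terms $ayb$, $ay$ or $yb$. If every finite subset of the conditions is satisfied by a contraction, then one contraction satisfies them all.

Put $s=\sigma((r_k)_k)$, and consider the conditions
$$
\|sy\|=1,\qquad r_ky=0\quad(k\ge1).
$$
Since $sr_n=r_n^2$, any finitely many of them are satisfied by $y=r_n$ for large $n$. So some $y$ satisfies them all. But then $sy=\sigma((r_ky)_k)=0$, a contradiction. ∎

For coronas, removing countable generation brings in set theory.

**Corollary 5.**

- **(i)** *The statement "every Hilbert module over $\ell^\infty/c_0$ is reflexive" is independent of ZFC.*
- **(ii)** *Under the continuum hypothesis (CH), every Hilbert module over the Calkin algebra $Q$ is reflexive.*

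*Proof.* (i) The space $X=\beta\mathbb N\setminus\mathbb N$ has no isolated points. Under CH, $\beta(X\setminus\{t\})\ne X$ for every $t$ [FG]. It is consistent that $\beta(X\setminus\{t\})=X$ for every $t$ [DKM]. Apply Corollary 4.

(ii) We use a standard tree construction, as in [FH]. Suppose $\varphi$ is removable, and put $R=R_\varphi$. Then $R'\cong Q$ has cardinality $\aleph_1$, and $vR\ne0$ for every nonzero $v\in Q$. Enumerate $R=\{z_\alpha:\alpha<\omega_1\}$. Fix strictly increasing projections $(q_\alpha)_{\alpha<\omega_1}$ in $\ell^\infty/c_0\subset Q$.

Every countable set $D=\{d_n\}\subset R$ satisfies $yD=0$ for some nonzero projection $y$. Indeed, a convergent sum $h=\sum\varepsilon_nd_nd_n^*$ with $\varepsilon_n>0$ lies in $R$, so it is not invertible. Weyl's criterion, applied to a positive lift of $h$, gives a nonzero projection $y$ with $yh=0$.

For $s\in2^\alpha$, $\alpha<\omega_1$, we construct a contraction $c_s\in q_\alpha Q$ and a countable set $D_s\subset R$ containing all $z_\beta$ with $\beta<\alpha$. When $t$ extends $s$, we require
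$$
D_s\subset D_t,\qquad c_td=c_sd\quad(d\in D_s).
$$
Start with $c_\emptyset=0$ and $D_\emptyset=\emptyset$. At a limit stage, take the union of the earlier sets and obtain $c_s$ from (Sat).

At a successor stage, choose a nonzero projection $y$ with $yD_s=0$. All nonzero projections in $Q$ are equivalent, so there is $v$ with $v^*v=y$ and $vv^*=q_{\alpha+1}-q_\alpha$. Choose $z\in R$ with $vz\ne0$, and put
$$
c_{s0}=c_s(1-y),\qquad c_{s1}=c_s(1-y)+v,\qquad D_{s0}=D_{s1}=D_s\cup\{z,z_\alpha\}.
$$
The two summands of $c_{s1}$ have orthogonal ranges and orthogonal supports, so $c_{s1}$ is a contraction.

Each branch $s\in2^{\omega_1}$ defines a contractive module map $R\to Q$, sending $d$ to the eventual value of $c_{s|\alpha}d$. Distinct branches give distinct maps. So $|R'|\ge2^{\aleph_1}$, a contradiction. Theorem B completes the proof. ∎

**Remark 6 (other formulations of the conjecture).** Products of two-sided ideals do not give a necessary condition for failure of C\*-reflexivity. The algebra $B(\ell_2)$ is prime, so it has no pair of orthogonal nonzero ideals. Yet it is not C\*-reflexive: if $p_k$ are the coordinate projections, the right ideals $p_kB(\ell_2)$ are summable by strong summation.

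Products of hereditary subalgebras do not give a sufficient condition. In $A=\ell^\infty+K(\ell_2)$, the subalgebras $\mathbb Cp_k$ are hereditary and orthogonal, and the inclusion of their sum extends to their product $\ell^\infty$. Yet $A$ is C\*-reflexive by Theorem D(b).
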